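\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
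\numberwithin{equation}{section}

\title{Limit weights for real Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a weight spectral sequence for the mod $2$ cohomology of real Milnor fibers and real nearby fibers. From the second page on, it is functorial and depends only on the Nash germ of the function. The Euler characteristics of its rows are the virtual Betti numbers of the real motivic Milnor fiber. For degenerations of Tate type, it bounds each real Betti number by Hodge numbers and a torsion term, with no semistability assumption.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}\label{ss:overview}

A \emph{variety} will mean a quasi-projective scheme over $\R$. A \emph{triple} $(X,f,Z)$ consists of a variety $X$, a function $f\colon X\to\bA^1$ such that $X^*=f^{-1}(\Gm)$ is smooth and dense, and a closed subvariety $Z\subset f^{-1}(0)$ that is proper over $\R$. Its \emph{real Milnor fiber} is
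\[
F^+=\{x\in X(\R)\mid \operatorname{dist}(x,Z(\R))<\epsilon,\ f(x)=\eta\},\qquad 0<\eta\ll\epsilon\ll1 .
\]
If $Z$ is a point, this is the usual positive Milnor fiber. If $f$ is proper and $Z=f^{-1}(0)$, it is the real locus of a nearby smooth fiber. The complex Milnor fiber is denoted by $F$.

Choose a log resolution $\pi\colon Y\to X$ that is an isomorphism over $X^*$, and write the divisor of $f\pi$ as $\sum N_iE_i$. For a nonempty set of indices $I$, let $E_I^\circ$ be the locus of points that lie on $E_i$ exactly for $i\in I$. Near such a point we have $f\pi=v\prod_{i\in I}x_i^{N_i}$ with $v$ a unit. Let $m_I$ be the largest power of $2$ that divides $N_i$ for all $i\in I$. The local equations $w^{m_I}=v$ define a finite \'etale cover $\varpi\colon\tilde E_I^\circ\to E_I^\circ$. Set
\begin{equation}\label{eqn:beta}
V_I=\tilde E_I^\circ\times_XZ,\qquad
\beta^+(u)=\sum_I(1-u)^{|I|-1}\,\beta(V_I(\R))\in\Z[u],
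\end{equation}
where $\beta$ is the virtual Poincar\'e polynomial of McCrory--Parusi\'nski~\cite{mp1}. The polynomial $\beta^+$ is the virtual Poincar\'e polynomial of the real motivic Milnor fiber, which arises from Fichou's zeta function with sign~\cite{fichou}. (The usual definition has $\gcd_{i\in I}N_i$ in place of $m_I$. This gives the same polynomial by~\cite{mp2}, because taking an odd power is a bijection on real points.)

The value $\beta^+(-1)$ is the Euler characteristic of $F^+$; see~\cite{cf,fy} for results of this kind. The problem we solve is to account for the whole polynomial by a canonical structure on the cohomology of $F^+$.

\begin{thm}\label{thm:main}
To every triple $(X,f,Z)$ there is attached a spectral sequence of finite-dimensional $\F$-vector spaces
\[
E_r^{i,j}\ \Longrightarrow\ H^{i+j}(F^+,\F),\qquad r\ge2,
\]
with the following properties.
\begin{enumerate}
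\item\label{it:funct} It is contravariant for morphisms $g\colon X'\to X$ with $f'=fg$ and $g(Z')\subset Z$. If $g$ is proper, is an isomorphism over $X^*$, and satisfies $Z'=g^{-1}(Z)$, then it induces an isomorphism.
\item\label{it:euler} We have $E_2^{i,j}=0$ unless $0\le j<\dim X$, and
\[
\sum_{i,j}(-1)^i\dim E_2^{i,j}\,u^j=\beta^+(u).
\]
\item\label{it:smooth} If $f$ is smooth along $Z$, it is the weight spectral sequence of $Z(\R)$.
\item\label{it:nash} Let $(X_1,f_1,Z_1)$ and $(X_2,f_2,Z_2)$ be triples with $X_1$ and $X_2$ smooth. Suppose there is a Nash diffeomorphism $\phi$ between semialgebraic neighborhoods of $Z_1(\R)$ and $Z_2(\R)$ such that $\phi(Z_1(\R))=Z_2(\R)$ and $f_1=f_2\phi$. Then the two spectral sequences are isomorphic.
\end{enumerate}
\end{thm}

We call the resulting filtration of $H^\bullet(F^+,\F)$ the \emph{limit weight filtration}. By parts~\eqref{it:funct} and~\eqref{it:nash}, two functions with Nash equivalent log resolutions have the same spectral sequence.

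\subsection{Earlier work on weights}

Over $\C$, the corresponding problem is solved by Steenbrink's mixed Hodge structure on $H^\bullet(F,\Q)$~\cite{steenbrink}, whose class is the Hodge realization of the motivic Milnor fiber~\cite{dl}. Hodge theory does not apply to coefficients in $\F$. For a fixed variety, weights with arbitrary coefficients were defined by Gillet--Soul\'e~\cite{gs}. Their analogue for real loci was introduced by Totaro~\cite{totaro} and developed in~\cite{mp2}. To our knowledge, a limit version with the properties in Theorem~\ref{thm:main} has not been available. Applying the theory of~\cite{mp2} to a single nearby fiber does not produce one: for a compact smooth fiber, it returns only the ordinary Betti numbers.

Our construction uses a nearby motive, obtained by killing the class of $f$ in the cohomology of a punctured neighborhood. This description of nearby cycles goes back to Beilinson~\cite{beilinson}. Its motivic form is due to Ayoub~\cite{ayoub}, and its relation to the motivic Milnor fiber was established in~\cite{ais}. We use a $2$-local variant in which only roots of $f$ of $2$-power order are adjoined. The other inputs are Bondarko's weight complexes~\cite{bondarko,bi} and Bachmann's description of real realization~\cite{bachmann}.

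\subsection{Betti numbers and Hodge numbers}

Renaudineau--Shaw~\cite{rs}, together with~\cite{ars}, proved Itenberg's conjecture that
\[
\dim H^q(F^+,\F)\le\sum_ph^{p,q}(F)
\]
for real projective hypersurfaces near a smooth tropical limit. Ambrosi--Manzaroli~\cite{am} obtained bounds of this form for real semistable degenerations whose open strata resemble complements of hyperplane arrangements. Brugall\'e~\cite{brugalle} used the motivic nearby fiber to compare the Euler characteristic with the signature.

Theorem~\ref{thm:main} gives such a bound for local Milnor fibers, for nonreduced special fibers, and for strata that are only assumed to have Tate motives. Let $H^n(F)'\subset H^n(F,\Q)$ be the summand on which the eigenvalues of the monodromy have $2$-power order, and set
\[
h^{p,q}=\dim\gr_F^p\bigl(H^{p+q}(F)'\otimes\C\bigr),
\]
where $\gr_F$ refers to the Hodge filtration. When $f$ is proper and $Z=f^{-1}(0)$, these numbers are at most the Hodge numbers of a smooth fiber. In Section~\ref{sec:tate}, we define triples \emph{of Tate type}, and we attach to each of them finitely generated $\Z_{(2)}$-modules $H^{p,q}$ that do not depend on a resolution. For instance, a triple is of Tate type if each $V_I$ can be built from real affine spaces by taking complements and gluing along stratifications.

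\begin{thm}\label{thm:bound}
Let $(X,f,Z)$ be of Tate type. Then $H^{p,q}$ has rank $h^{p,q}$. If $\tau^{p,q}$ denotes the minimal number of generators of its torsion submodule, then
\[
\dim E_2^{q-p,p}=h^{p,q}+\tau^{p,q}+\tau^{p,q+1}.
\]
Consequently,
\[
\dim H^q(F^+,\F)\le\sum_p\bigl(h^{p,q}+\tau^{p,q}+\tau^{p,q+1}\bigr)
\quad\text{and}\quad
\chi(F^+)=\sum_{p,q}(-1)^qh^{p,q}.
\]
All the inequalities are equalities if and only if the spectral sequence degenerates at $E_2$.
\end{thm}

The torsion terms cannot be omitted in general; see \S\ref{ss:odd}. We do not prove a new vanishing theorem for them.

\subsection{Contents of the paper}

Section~\ref{sec:prelim} states the results on motives that we use. The nearby motive is defined and computed on a resolution in Section~\ref{sec:nearby}, and its realizations are identified in Section~\ref{sec:real}. Theorems~\ref{thm:main} and~\ref{thm:bound} are proved in Sections~\ref{sec:ss} and~\ref{sec:tate}. Section~\ref{sec:examples} contains examples.

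\section{Preliminaries}\label{sec:prelim}

\subsection{Motives}

Let $\Lambda=\Z_{(2)}$. For a variety $S$, let $\SH(S)$ be the stable motivic $\infty$-category. Let $\DM(S)$ be the category of modules in $\SH(S)$ over the motivic cohomology spectrum $\bH$ with coefficients in $\Lambda$. We write $\DM^c(S)$ for its compact objects, and we omit $S$ when $S=\Spec\R$. Every structure map to $\Spec\R$ is denoted by $a$.

Both theories have functors $g^*$, $g_*$, $g_!$ that satisfy smooth and proper base change, localization, homotopy invariance, and Zariski descent~\cite{ayoub,cd}. These functors preserve colimits and compact objects. They commute with tensoring by objects over $\Spec\R$; for $g_*$, this holds because $\SH(\Spec\R)$ is generated by dualizable objects. In particular, they commute with $\bH\otimes(-)\colon\SH(S)\to\DM(S)$.

Set $h(S)=a_*\one$ and $h_c(S)=a_!\one$, and let
\[
\bL=\one(-1)[-2],\qquad \bK=\bL[1].
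\]
If $S$ is smooth, then in $\DM(S)$ we have
\begin{equation}\label{eqn:vanish}
\Hom(\bK^k,\bK^l[n])=
\begin{cases}
0&\text{if $k<l$, or if $k=l$ and $n\ne0$,}\\
\Lambda^{\pi_0(S)}&\text{if $k=l$ and $n=0$.}
\end{cases}
\end{equation}
A unit $v$ on $S$ has a symbol $\{v\}\colon\bK\to\one$, and $\{vv'\}=\{v\}+\{v'\}$.

Let $T$ be a split torus, and let $\chi_1,\dots,\chi_r$ be characters that form a basis of $X^*(T)\otimes\Lambda$. Then the products of distinct symbols $\{\chi_i\}$ give an isomorphism
\begin{equation}\label{eqn:torus}
\bigoplus_{J\subset\{1,\dots,r\}}\bK^{|J|}\xrightarrow{\ \sim\ }h(T).
\end{equation}
For a $\Z$-basis, this is the K\"unneth formula. In general, the change of basis is block triangular by~\eqref{eqn:vanish}, and its diagonal blocks are exterior powers of a matrix that is invertible over $\Lambda$.

\subsection{Weight complexes}\label{ss:weights}

We use the following results of~\cite{bondarko,bi,sosnilo}. The category $\DM^c(S)$ has a bounded weight structure. Its heart $\Chow(S)$ consists of the summands of finite sums of objects $p_*\bL^k$, where $k\in\Z$ and $p\colon P\to S$ is projective with $P$ smooth. Proper pushforward and \'etale pullback are weight-exact. There is an exact \emph{weight complex} functor
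\[
t\colon\DM^c(S)\to K^{\mathrm b}(\Chow(S))
\]
that is the identity on $\Chow(S)$. For a variety $V$, the complex $t(h_c(V))$ is the weight complex of~\cite{gs}. It can be represented using motives of smooth projective varieties of dimension at most $\dim V$.

Every exact functor $\Phi$ from $\DM^c(S)$ to the derived category of an abelian category gives a convergent spectral sequence
\begin{equation}\label{eqn:wss}
E_1^{i,j}=H^j(\Phi(t(M)^i))\ \Longrightarrow\ H^{i+j}(\Phi(M)).
\end{equation}
From the second page on, it is functorial in $M$ and compatible with weight-exact functors. Since $t$ is exact, a distinguished triangle gives a long exact sequence of the groups $E_2^{\bullet,j}$ for each $j$.

\subsection{Real realization}\label{ss:realization}

Let $\rho$ be the class of $-1\in\Gm(\R)$. Bachmann~\cite{bachmann} proved that $\SH(S)[\rho^{-1}]$ is the category of sheaves of spectra on the real \'etale site of $S$, compatibly with pullbacks and tensor products. By~\cite{scheiderer}, these are the sheaves on the real spectrum $S_r$. Inverting $\rho$ commutes with $g_*$. We thus have a colimit-preserving symmetric monoidal functor $r_\R$ from $\SH(\Spec\R)$ to spectra, and
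\begin{equation}\label{eqn:bachmann}
r_\R(a_*M)\cong R\Gamma(S_r,M[\rho^{-1}])\qquad\text{for }M\in\SH(S).
\end{equation}

The group $\pi_k(r_\R\bH)$ is the colimit over $b$ of the motivic cohomology groups $H^{b-k}(\Spec\R,\Lambda(b))$ under multiplication by $\{-1\}$. It vanishes for $k<0$. For $k=0$ it is $\F$, because for $b>0$ the Milnor $K$-group $K_b^M(\R)$ is the sum of $\F\cdot\{-1\}^b$ and a divisible group. Postnikov truncation therefore gives a map of commutative ring spectra $r_\R\bH\to\F$. Define
\[
\sr\colon\DM\to D(\F),\qquad \sr(M)=\F\otimes_{r_\R\bH}r_\R(M).
\]
This functor is symmetric monoidal and preserves colimits. It satisfies $\sr(\bH\otimes M)\cong\F\otimes r_\R(M)$.

\begin{lem}\label{lem:tube}
Let $j\colon U\to X$ be a morphism of varieties, and let $i\colon Z\to X$ be a closed embedding. There is a natural isomorphism of commutative algebras
\[
\sr(a_*i^*j_*\one)\cong\colim_NC^\bullet(j^{-1}(N),\F),
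\]
where $N$ runs over the open semialgebraic neighborhoods of $Z(\R)$, and the preimage is taken in $U(\R)$.
\end{lem}

\begin{proof}
By~\eqref{eqn:bachmann} and the commutation properties above, the left-hand side is $R\Gamma(Z_r,i^*Rj_*\F)$. Since $X_r$ is a normal spectral space, this is the colimit of the sections of $Rj_*\F$ over the constructible open neighborhoods of $Z_r$. The cohomology of a constructible open subset of $U_r$ is the singular cohomology of the corresponding semialgebraic set. For the last two facts, see~\cite{delfs,scheiderer}.
\end{proof}

In particular, $\sr(h(S))\cong C^\bullet(S(\R),\F)$ and $\sr(\bL)\cong\F[-1]$.

\section{The nearby motive}\label{sec:nearby}

\subsection{Definition}

Fix a triple $(X,f,Z)$, and let $i\colon Z\to X$ be the inclusion. From now on, the index $n$ in $X_n^*$, $\psi_n$, and $\Psi_n$ runs over the powers of $2$. Let
\[
X_n^*=\{(x,s)\in X\times\Gm\mid f(x)=s^n\},
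\]
and let $j_n\colon X_n^*\to X$ be the projection. Consider the commutative algebra $B=h(\Gm)$, with the augmentation $B\to\one$ given by the point $1$. The function $s$ makes $j_{n*}\one$ into a $B$-algebra.

\begin{defn}
We set
\[
\psi_n=(j_{n*}\one)\otimes_B\one,\qquad \Psi_n=a_*i^*\psi_n,\qquad\Psi=\colim_n\Psi_n,
\]
where the transition maps come from $s\mapsto s^2$. We call $\Psi\in\DM$ the \emph{nearby motive} of the triple.
\end{defn}

The relative tensor product is a colimit of tensor products with objects over $\Spec\R$. It therefore commutes with all pullbacks and pushforwards. In particular, we have
\begin{equation}\label{eqn:global}
\Psi_n\cong(a_*i^*j_{n*}\one)\otimes_B\one .
\end{equation}

\subsection{Computation on a resolution}

The next lemma is a form of Springer's contraction lemma~\cite{springer}.

\begin{lem}\label{lem:contract}
Let $\Gm$ act on $V=\bA^r$ by $z\cdot x=z^dx$ with $d>0$, and let $g\colon U\to V$ be an equivariant morphism. Then the restriction map $h(U)\to0^*g_*\one$ is an isomorphism.
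\end{lem}

\begin{proof}
Let $\cG$ be the fiber of $g_*\one\to0_*0^*g_*\one$. We must show that $a_*\cG=0$. Let $\alpha,p\colon\bA^1\times V\to V$ be the extended action and the projection. The object $\alpha^*\cG$ vanishes on $\{0\}\times V$. Over $\Gm\times V$, it is isomorphic to $p^*\cG$ by smooth base change. Hence this isomorphism extends to a map $\alpha^*\cG\to p^*\cG$. Consider the composition
\[
a_*\cG\to a_*\alpha^*\cG\to a_*p^*\cG .
\]
Followed by restriction to $\{1\}\times V$, it is an automorphism of $a_*\cG$. Followed by restriction to $\{0\}\times V$, it is zero. The two restrictions agree by homotopy invariance.
\end{proof}

We now use the notation of \S\ref{ss:overview}. Let $\psi_n^Y\in\DM(Y)$ be the object attached to $f\pi$. Since $\pi$ is an isomorphism over $X^*$, we have $\psi_n\cong\pi_*\psi_n^Y$.

\begin{lem}\label{lem:local}
Suppose that $m_I$ divides $n$. Zariski locally on $E_I^\circ$, there is an isomorphism
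\[
\psi_n^Y|_{E_I^\circ}\cong\varpi_*\one\otimes h(\Gm^{|I|-1}).
\]
Moreover, the transition map $\psi_n^Y\to\psi_{2n}^Y$ is an isomorphism over $E_I^\circ$.
\end{lem}

\begin{proof}
Write $I=\{1,\dots,r\}$, $m=m_I$, $d=n/m$, and $b_i=N_i/m$. One of the $b_i$ is odd; say it is $b_1$. Work on an open set $U\subset Y$ on which $f\pi=v\prod x_i^{N_i}$, with $v$ a unit and $x_i$ an equation of $E_i$. Let $\tilde U\to U$ be the cover $w^m=v$, and let $\tilde E\subset\tilde U$ be the preimage of $E_I^\circ$.

The formula $w=s^d\prod x_i^{-b_i}$ lifts $j_n$ to a map $\tilde\jmath\colon U_n^*\to\tilde U$. It identifies $U_n^*$ with the subvariety of $\tilde U\times\Gm$ given by $s^d=w\prod x_i^{b_i}$. Since $d$ is a power of $2$, there are integers $c,e$ with $cb_1=1+de$. Put
\[
x_1'=w^cx_1,\qquad x_i'=x_i\ \ (i>1),\qquad s'=w^es .
\]
The equation becomes $(s')^d=\prod(x_i')^{b_i}$. Thus $\tilde\jmath$ is the base change, along $x'\colon\tilde U\to\bA^r$, of the projection $T\to\bA^r$, where $T\subset\Gm^r\times\Gm$ is the subgroup defined by this equation. As $\gcd(d,b_1)=1$, the group $T$ is a split torus. The characters $s',x_2',\dots,x_r'$ form a basis of $X^*(T)\otimes\Lambda$.

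The map $x'$ is smooth near $\tilde E$, and it sends $\tilde E$ to the origin. The projection $T\to\bA^r$ is equivariant for the action $z\cdot(x',s')=(z^dx',z^{\sum b_i}s')$. By smooth base change and Lemma~\ref{lem:contract}, the object $(\tilde\jmath_*\one)|_{\tilde E}$ is constant with value $h(T)$. By~\eqref{eqn:torus}, the products of distinct elements of the list $\{s'\},\{x_2\},\dots,\{x_r\}$ form a basis of it.

Now $\{s\}=\{s'\}-e\{w\}$, and $\{w\}$ is defined on $\tilde E$. Replacing $\{s'\}$ by $\{s\}$ is therefore a unitriangular change of basis. In other words, the functions $x_2,\dots,x_r$ and $s$ induce an isomorphism of $B$-algebras over $\tilde E$,
\[
h(\Gm^{r-1})\otimes B\xrightarrow{\ \sim\ }(\tilde\jmath_*\one)|_{\tilde E}.
\]
Apply $(-)\otimes_B\one$, and push forward along the finite map $\varpi$. This gives the first assertion. The resulting isomorphism is induced by the functions $w,x_2,\dots,x_r$, which do not change when $n$ is replaced by $2n$. This gives the second.
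\end{proof}

\begin{lem}\label{lem:stratum}
Suppose that $m_I$ divides $n$. Then $\psi_n^Y|_{E_I^\circ}$ has a finite filtration whose $k$th graded piece is the direct sum of $\binom{|I|-1}{k}$ copies of $\varpi_*\bK^k$.
\end{lem}

\begin{proof}
We may work on one connected component of $E_I^\circ$, which is irreducible. Let $U$ be a nonempty open subset of it, and let $\tilde U=\varpi^{-1}(U)$. Since $\varpi$ is finite \'etale, maps from $\varpi_*\bK^k$ to shifts of $\varpi_*\bK^l$ over $U$ are computed by~\eqref{eqn:vanish} for the smooth variety $\tilde U\times_U\tilde U$.

Locally, Lemma~\ref{lem:local} gives a filtration with the required graded pieces, increasing in $k$. By the vanishing for $k<l$, such a filtration is unique up to contractible choice. The local filtrations therefore glue.

The $k$th graded piece is locally isomorphic to the stated object. By the case $k=l$ of~\eqref{eqn:vanish}, the automorphism space of that object over $U$ is discrete. It does not depend on $U$, since $\pi_0(\tilde U\times_U\tilde U)$ does not. The local isomorphisms thus form a torsor under a constant Zariski sheaf of groups. Such a torsor on an irreducible space is trivial.
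\end{proof}

\begin{prop}\label{prop:compact}
If $n$ is divisible by every $m_I$, then $i^*\psi_n$ is compact and $\Psi_n\cong\Psi$. The motive $\Psi$ has a finite filtration whose graded pieces are the objects
\[
h_c(V_I)\otimes\bK^k,\qquad 0\le k<|I|,
\]
where the pair $(I,k)$ occurs $\binom{|I|-1}{k}$ times.
\end{prop}

\begin{proof}
By proper base change, $i^*\psi_n$ is the pushforward of $\psi_n^Y|_{\pi^{-1}(Z)}$. Since $\pi^{-1}(Z)$ is proper, we have $\Psi_n\cong a_!(\psi_n^Y|_{\pi^{-1}(Z)})$. Stratify $\pi^{-1}(Z)$ by its intersections with the $E_I^\circ$, and apply localization together with Lemmas~\ref{lem:local} and~\ref{lem:stratum}.
\end{proof}

\section{Realizations}\label{sec:real}

\begin{prop}\label{prop:real}
There is a natural isomorphism $H^\bullet(\sr(\Psi))\cong H^\bullet(F^+,\F)$.
\end{prop}

\begin{proof}
We have $\sr(B)\cong C^\bullet(\R^\times,\F)\cong\F\times\F$, and the augmentation is the projection onto the factor belonging to $\R_{>0}$. By~\eqref{eqn:global} and Lemma~\ref{lem:tube}, the complex $\sr(\Psi_n)$ is the summand of $\colim_NC^\bullet(j_n^{-1}(N),\F)$ on which $s>0$. The map $j_n$ is a homeomorphism from the locus $s>0$ onto the locus $f>0$. Hence
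\[
\sr(\Psi_n)\cong\colim_NC^\bullet(N\cap\{f>0\},\F),
\]
compatibly with the transition maps. By Hardt's triviality theorem~\cite[\S9.3]{bcr}, the right-hand side computes the cohomology of $F^+$.
\end{proof}

Next, extend scalars to $\C$ and coefficients to $\Q$. There are colimit-preserving symmetric monoidal realization functors from motives to the ind-completed derived categories of mixed Hodge modules, and they commute with the six operations~\cite{tubach}.

\begin{prop}\label{prop:hodge}
The cohomology of the Hodge realization of $\Psi$ is the mixed Hodge structure $H^\bullet(F)'$.
\end{prop}

\begin{proof}
Let $\cJ$ be the Hodge realization of $\one_{\Gm}\otimes_B\one$, so that $\psi_n$ realizes to $j_{n*}s^*\cJ$. The stalk of $\cJ$ at $1$ is the bar construction of $R\Gamma(\Gm,\Q)$, which is $\bigoplus_{k\ge0}\Q(-k)$ in degree $0$. Moreover, $R\Gamma(\Gm,\cJ)=\Q$, since $B\otimes_B\one=\one$. Thus $\cJ$ is the union of the standard unipotent variations on $\Gm$ whose monodromy is a single Jordan block.

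Beilinson's formula~\cite{beilinson}, which holds for mixed Hodge modules by~\cite{saito}, identifies the restriction of $j_{n*}s^*\cJ$ to $f^{-1}(0)$ with the unipotent nearby cycles of $\Q$ along $s$. This is the summand of the nearby cycles along $f$ on which the $n$th power of the monodromy is unipotent. Take $n$ large, and take cohomology over $Z(\C)$.
\end{proof}

\section{The spectral sequence}\label{sec:ss}

For $M\in\DM^c$, let $E_r^{i,j}(M)$ be the spectral sequence~\eqref{eqn:wss} for $\Phi=\sr$. By Proposition~\ref{prop:compact}, we may define
\[
E_r^{i,j}=E_r^{i,j}(\Psi).
\]
By Proposition~\ref{prop:real}, this converges to $H^\bullet(F^+,\F)$.

\subsection{Virtual Betti numbers}

\begin{proof}[Proof of parts~\eqref{it:funct}--\eqref{it:smooth} of Theorem~\ref{thm:main}]
A morphism of triples induces compatible maps between the $B$-algebras $a_*i^*j_{n*}\one$. Under the further hypotheses in~\eqref{it:funct}, these are isomorphisms by proper base change. This proves~\eqref{it:funct}.

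For $M\in\DM^c$, set $P(M)=\sum(-1)^i\dim E_2^{i,j}(M)\,u^j$. This is additive on distinguished triangles, and it satisfies $P(M\otimes\bK)=-uP(M)$. The function $V\mapsto P(h_c(V))$ is additive on stratifications. For $V$ smooth and projective, it is the mod $2$ Poincar\'e polynomial of $V(\R)$. By resolution of singularities, these two properties determine it, so $P(h_c(V))=\beta(V(\R))$. Proposition~\ref{prop:compact} now gives
\[
P(\Psi)=\sum_I\sum_k\binom{|I|-1}{k}(-u)^k\beta(V_I(\R))=\beta^+(u).
\]
The groups $E_2^{i,j}(h_c(V_I)\otimes\bK^k)$ vanish unless $k\le j\le k+\dim V_I$. Since $k<|I|$ and $\dim V_I\le\dim X-|I|$, the long exact sequences give the vanishing in~\eqref{it:euler}.

If $f$ is smooth along $Z$, we may shrink $X$ so that $f$ is smooth, and take $Y=X$. Lemma~\ref{lem:local} shows that the unit map $\one\to i^*\psi_n$ is an isomorphism. Hence $\Psi\cong h_c(Z)$, and the spectral sequence is obtained by taking real points in the weight complex of $Z$. This proves~\eqref{it:smooth}.
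\end{proof}

\subsection{Nash invariance}

We need a relative version of the construction. Let $S$ be a variety, and let $K\subset S(\R)$ be a compact open subset. Its characteristic function is an idempotent $e_K\in H^0(\sr(h(S)))$. For $M\in\DM^c(S)$, let $E_r(S,K,M)$, $r\ge2$, be the spectral sequence~\eqref{eqn:wss} for the functor
\[
\Phi_K(M)=e_K\cdot\sr(a_*M).
\]
If $S$ is proper, then $a_*$ is weight-exact, so
\begin{equation}\label{eqn:relative}
E_r(S,S(\R),M)\cong E_r(a_*M).
\end{equation}

\begin{lem}\label{lem:excision}
Let $g\colon S'\to S$ be an \'etale morphism or a closed embedding. Suppose that it maps a compact open subset $K'\subset S'(\R)$ bijectively onto a compact open subset $K\subset S(\R)$. Then $E_r(S,K,M)\cong E_r(S',K',g^*M)$ for every $M\in\DM^c(S)$.
\end{lem}

\begin{proof}
The map $K'\to K$ is a semialgebraic homeomorphism, so it identifies the corresponding subsets of the real spectra. By~\eqref{eqn:bachmann}, the natural map $\Phi_K\to\Phi_{K'}\circ g^*$ is an isomorphism. If $g$ is \'etale, then $g^*$ is weight-exact, and we are done.

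Let $g$ be a closed embedding, with open complement $j\colon U\to S$. The functor $g_*$ is weight-exact, so $E_r(S',K',g^*M)\cong E_r(S,K,g_*g^*M)$. By localization, it is enough to show that $E_2(S,K,j_!N)=0$ for all $N\in\DM^c(U)$. The objects $N$ with this property form a thick subcategory. We may therefore assume that $N=q_*\bL^k$, where $q\colon V\to U$ is projective and $V$ is smooth.

Extend $jq$ to a projective map $p\colon P\to S$, where $P$ is smooth and $P\smallsetminus V$ is a divisor with simple normal crossings. The preimage of $K$ in $P(\R)$ is open. It misses $V(\R)$, because $K$ misses $U(\R)$. But $V(\R)$ is dense in the manifold $P(\R)$, so this preimage is empty.

Now $j_!N$ is an iterated extension of shifts of pushforwards of $\bL^k$ from $P$ and from intersections of boundary components. These pushforwards lie in $\Chow(S)$, and $\Phi_K$ kills each of them. Hence $E_2(S,K,j_!N)=0$.
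\end{proof}

\begin{proof}[Proof of part~\eqref{it:nash} of Theorem~\ref{thm:main}]
Let $N_1$ be the domain of $\phi$. By the Artin--Mazur theorem~\cite[\S8.4]{bcr}, there are a smooth variety $W$, morphisms $g_k\colon W\to X_k$ for $k=1,2$, and an open semialgebraic subset $W'\subset W(\R)$, such that $g_1$ restricts to a diffeomorphism $W'\to N_1$ and $g_2=\phi g_1$ on $W'$. Discard the components of $W$ that miss $W'$. Then $W'$ is Zariski dense, so $f_1g_1=f_2g_2$. After replacing $W$ by a Zariski neighborhood of $W'$, we may assume that both $g_k$ are \'etale.

Let $Z'=g_1^{-1}(Z_1)\cap g_2^{-1}(Z_2)$ and $K'=Z'(\R)\cap W'$. Since $\phi(Z_1(\R))=Z_2(\R)$, we have $K'=g_k^{-1}(Z_k)(\R)\cap W'$ for each $k$. Thus $K'$ is open in $g_k^{-1}(Z_k)(\R)$. It maps homeomorphically onto $Z_k(\R)$, so it is compact.

By smooth base change, $g_1^*\psi_n^{X_1}\cong\psi_n^W\cong g_2^*\psi_n^{X_2}$. Take $n$ large. Apply Lemma~\ref{lem:excision} to the \'etale map $g_k^{-1}(Z_k)\to Z_k$, and then to the closed embedding $Z'\to g_k^{-1}(Z_k)$. Together with~\eqref{eqn:relative}, this identifies the spectral sequence of each triple with $E_r(Z',K',\psi_n^W|_{Z'})$.
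\end{proof}

\section{Degenerations of Tate type}\label{sec:tate}

\begin{defn}
An object of $\DM^c$ is \emph{Tate} if it lies in the thick subcategory generated by the $\bL^p$, $p\in\Z$. A triple is \emph{of Tate type} if its nearby motive is Tate.
\end{defn}

By Proposition~\ref{prop:compact}, it is enough for every $h_c(V_I)$ to be Tate. We have $h_c(\bA^p)=\bL^p$, and if $V'\subset V$ is closed and two of $h_c(V)$, $h_c(V')$, $h_c(V\smallsetminus V')$ are Tate, then so is the third. This gives the criterion stated in the introduction.

The group $\Hom(\bL^p,\bL^{p'})$ is $\Lambda$ if $p=p'$, and is zero otherwise. The complexes of finite sums of the $\bL^p$ therefore form, up to isomorphism, a thick subcategory of $K^{\mathrm b}(\Chow)$. So for a Tate motive $M$ we have
\begin{equation}\label{eqn:slices}
t(M)\cong\bigoplus_pS_p(M)\otimes\bL^p[p],
\end{equation}
where $S_p(M)$ is a bounded complex of finite free $\Lambda$-modules. It is well defined up to homotopy, and it is an exact functor of $M$. For a triple of Tate type, we set
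\[
H^{p,q}=H^q(S_p(\Psi)).
\]

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Write $S_p=S_p(\Psi)$. By~\eqref{eqn:slices}, the weight complex of $\Psi$ has the term $S_p^q\otimes\bL^p$ in degree $q-p$.

First apply~\eqref{eqn:wss} to the Hodge realization. The only nonzero terms on the second page are $H^{p,q}\otimes\Q(-p)$, in position $(q-p,2p)$. Later differentials join Hodge structures of different weights, so they vanish. By Proposition~\ref{prop:hodge}, we obtain
\[
\gr^W_{2p}H^{p+q}(F)'\cong H^{p,q}\otimes\Q(-p),
\]
and the graded pieces of odd weight vanish. Hence $H^{p,q}$ has rank $h^{p,q}$.

Next apply~\eqref{eqn:wss} to $\sr$. We have $\sr(\bL^p)\cong\F[-p]$, and the induced ring homomorphism $\Lambda\to\F$ on endomorphisms is reduction modulo $2$. It follows that
\[
E_2^{q-p,p}\cong H^q(S_p\otimes_\Lambda\F).
\]
By the universal coefficient theorem, this has dimension $h^{p,q}+\tau^{p,q}+\tau^{p,q+1}$. As $p$ varies, these are exactly the terms of total degree $q$. This proves the inequality and the criterion for equality. The torsion terms cancel in the alternating sum, which gives the formula for $\chi(F^+)$.
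\end{proof}

Recall that a real variety is \emph{maximal} if its real and complex loci have the same total mod $2$ Betti number.

\begin{cor}
Let $f$ be proper, and let $Z=f^{-1}(0)$. Suppose that the triple is of Tate type and that all $H^{p,q}$ are torsion-free. If the fiber $f^{-1}(\eta)$ is maximal for small $\eta>0$, then $\dim H^q(F^+,\F)=\sum_ph^{p,q}$ for all $q$, and every eigenvalue of the monodromy has $2$-power order.
\end{cor}

\begin{proof}
We have
\[
\dim H^\bullet(F^+,\F)\le\dim H^\bullet(F)'\le\dim H^\bullet(F,\Q)\le\dim H^\bullet(F,\F),
\]
where the first inequality is the sum of those in Theorem~\ref{thm:bound}. Maximality forces equality throughout.
\end{proof}

For degenerations like those in~\cite{am}, the modules $H^{p,q}$ can be computed from the classical nearby cycles complex $\psi_f^{\mathrm{an}}\Lambda$.

\begin{prop}
Let $f$ be proper, let $Z=f^{-1}(0)$, and suppose that $Y=X$ and all $N_i=1$. Suppose that every connected component of every $E_I^\circ$ is the complement of an arrangement of real hyperplanes in an affine space. Then the triple is of Tate type, and $H^{p,\bullet}$ is the cohomology of the complex with terms
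\[
C^{p,q}=\bigoplus_{\dim E_I^\circ=q}H_c^{p+q}(E_I^\circ(\C),\psi_f^{\mathrm{an}}\Lambda)
\]
whose differentials are the connecting maps of the stratification.
\end{prop}

\begin{proof}
Let $\mathcal C_q$ be the class of iterated extensions of objects $\bK^p[-q]$ with $p\ge0$. It contains $h_c(\bA^q)$. By deletion and restriction, it contains $h_c(U)$ for every arrangement complement $U\subset\bA^q$. Filter $f^{-1}(0)$ by the dimension of the strata. By Lemma~\ref{lem:stratum}, this gives a filtration of $\Psi=\Psi_1$ with graded pieces $M_q\in\mathcal C_q$. In particular, $\Psi$ is Tate.

For $M\in\mathcal C_q$, the complex $S_p(M)$ has cohomology only in degree $q$. Hence $H^{p,\bullet}$ is the cohomology of the complex formed by the modules $H^q(S_p(M_q))$ and the connecting maps $M_q\to M_{q+1}[1]$.

Let $r_\C$ be the Betti realization with coefficients in $\Lambda$. For $M\in\mathcal C_q$, the second page of~\eqref{eqn:wss} for $r_\C$ is supported in the positions $(q-p,2p)$. No later differential joins two of these positions, and their total degrees are distinct. So $H^q(S_p(M))\cong H^{p+q}(r_\C M)$, naturally in $M\in\mathcal C_q$. This applies to both $M_q$ and $M_{q+1}[1]$.

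Finally, Betti realization commutes with the six operations on compact objects~\cite{ayoub-betti}. Pulling back to the universal cover of $\C^\times$ gives a map from the realization of $i^*\psi_1$ to $\psi_f^{\mathrm{an}}\Lambda$. By the proof of Lemma~\ref{lem:local}, it is an isomorphism on stalks: both sides have the products of the classes of $x_2,\dots,x_r$ as a basis. Therefore $H^{p+q}(r_\C M_q)\cong C^{p,q}$, compatibly with the connecting maps.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A nodal cubic}

Let $X\subset\bP^2\times\bA^1$ be given by $y^2z=x^3+x^2z+tz^3$. Let $f=t$ and $Z=f^{-1}(0)$. Blowing up the node gives a log resolution with two components, of multiplicities $1$ and $2$. The varieties $V_I$ are two copies of $\Gm$ and a pair of real points. The triple is therefore of Tate type, and
\[
\beta^+(u)=2(u-1)+2(1-u)=0.
\]
On the other hand, $h^{p,q}=1$ for $p,q\in\{0,1\}$, so each of $E_2^{0,0}$, $E_2^{1,0}$, $E_2^{-1,1}$, and $E_2^{0,1}$ is nonzero. Thus the second page carries more information than $\beta^+$. For $t>0$, the real curve is a single circle, of total Betti number $2$. Unlike its rational counterpart over $\C$, then, the spectral sequence need not degenerate at $E_2$.

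\subsection{Forms of odd degree}\label{ss:odd}

Let $f$ be a nonzero form of odd degree $d$ on $X=\bA^r$, and let $Z=\{0\}$. Let $U\subset\bP^{r-1}$ be the complement of $f=0$. By Lemma~\ref{lem:contract}, we have $i^*j_{n*}\one\cong h(X_n^*)$. The action $z\cdot(x,s)=(z^nx,z^ds)$ makes $X_n^*$ into a $\Gm$-torsor over $U$, and $s$ has odd degree on the fibers. Using~\eqref{eqn:torus} locally on $U$, we find that $h(X_n^*)\cong h(U)\otimes B$. Hence $\Psi\cong h(U)$. This is a summand of $h(X^*)$, so by Poincar\'e duality the triple is of Tate type whenever $h_c(X^*)$ is Tate.

First let $f$ be the determinant of a square matrix of odd size $d$. By the Bruhat decomposition, the triple is of Tate type. The cohomology of $F\simeq\mathrm{SL}_d(\C)$ has trivial monodromy, and it is an exterior algebra on classes with $(p,q)=(k+1,k)$ for $1\le k<d$. The space $F^+\simeq\mathrm{SO}(d)$ has mod $2$ Poincar\'e polynomial $\prod_{k=1}^{d-1}(1+u^k)$. In this case, therefore, $\dim H^q(F^+,\F)=\sum_ph^{p,q}$ for every $q$.

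Now let $f$ be the determinant of a symmetric $3\times3$ matrix. Gaussian elimination stratifies $X^*$ by products of copies of $\bA^1$ and $\Gm$, so this triple is also of Tate type. The fiber $F\simeq\mathrm{SU}(3)/\mathrm{SO}(3)$ is a rational homology sphere, so $\sum h^{p,q}\le2$. The real fiber has two components, of signatures $(3,0)$ and $(1,2)$. They are homotopy equivalent to a point and to $\R\bP^2$, so the total mod $2$ Betti number is $4$. The torsion terms in Theorem~\ref{thm:bound} are therefore necessary.

\end{document}
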